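\documentclass[aps,floatfix,twocolumn,pra]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Contact and collective frequencies of a Fermi gas at finite
temperature and beyond hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We extend the zero-temperature relation between Tan's contact and the
collective frequencies of a nearly unitary Fermi gas to arbitrary
temperature, scattering length and harmonic trap. In inviscid two-fluid
hydrodynamics the center and the width of each monopole-quadrupole line
are given exactly by the energy, the contact and its derivatives. The
slope of the frequency at unitarity is proportional to the ratio of
contact to energy at every temperature, with an error bound that needs
no gap to second sound. We also derive an exact many-body identity for
deformed traps. It predicts an antiresonance which is shifted by the
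same ratio for any number of atoms and any viscosity.

\end{abstract}

\maketitle

\section{Introduction}

Collective oscillations are among the most accurate probes of the
equation of state of a trapped Fermi gas
\cite{Giorgini2008,Altmeyer2007}. At unitarity the hydrodynamic
monopole-quadrupole frequencies are fixed by scale invariance and do not
depend on temperature \cite{Taylor2008,Hou2013}. Their leading shift
away from unitarity was calculated at $T=0$ by Bulgac and Bertsch
\cite{Bulgac2005}. Li and Stringari \cite{Li2011} expressed it, for an
axially symmetric trap, in terms of Tan's contact \cite{Tan2008}, and
left the problem at finite temperature open.

The closest later results concern spherical traps. Moroz
\cite{Moroz2012} derived the first-order shift of the breathing levels
from conformal symmetry. Taylor and Randeria \cite{Taylor2012} related
the hydrodynamic monopole frequency at finite temperature to the contact
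through a variational scaling ansatz. Estimates based on scaling
\cite{Hu2004,Astrakharchik2005} or on the compressibility sum rule
\cite{Menotti2002,DeSilva2005} work very well at $T=0$. At finite
temperature, however, second sound and internal waves
\cite{Taylor2008,Bruun1999} can lie below or arbitrarily close to the
breathing frequency. Neither the variational principle nor nondegenerate
perturbation theory then controls the error. In a deformed trap the modes
also involve shear, and to our knowledge no relation between their
response and the contact has been established outside hydrodynamics.

In this paper we address both questions. Within two-fluid hydrodynamics
we obtain exact formulas for the center and the width of the lines in a
triaxial trap, at any temperature and coupling
[Eqs.~(\ref{eq:bound}) and (\ref{eq:moments})], and from them the
finite-temperature slope at unitarity [Eq.~(\ref{eq:slope})]. We then
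drop hydrodynamics and the local density approximation (LDA), and derive
an identity for the response of the many-body system
[Eq.~(\ref{eq:ward})]. It determines the position of an antiresonance
[Eq.~(\ref{eq:anti})].

The first part uses a projection on a few collective variables, in the
spirit of Mori \cite{Mori1965}. The second builds on the scaling
transformation of Castin \cite{Castin2004}, which Papoular and Stringari
applied to deformed traps at unitarity \cite{Papoular2015}. It also uses
the equivalence between a dilation and a change of the scattering length
\cite{Fujii2018}.

\section{Contact, thermodynamics and two-fluid equations}

We consider $N$ atoms of mass $M$ with zero-range interactions in the
potential $V_{\text{ext}}=M\sum_i\omega_i^2x_i^2/2$. We set $k_B=1$ and
$y=1/a$, where $a$ is the scattering length. The total energy $E$ and the
contact $\mathcal I$ define two energies,
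\begin{equation}
\begin{aligned}
X&=\frac{\hbar^2\mathcal I}{4\pi Ma}=-y\frac{\partial E}{\partial y},\\
X_S&=\frac{\hbar^2}{4\pi Ma^2}\frac{\partial\mathcal I}{\partial y},
\end{aligned}\label{eq:X}
\end{equation}
where the derivatives are taken at fixed trap, $N$ and total entropy $S$.
We assume that $\partial\mathcal I/\partial y$ is bounded near unitarity,
so that $X=O(y)$ and $X_S=O(y^2)$. With
$Q_i=(M/2)\int d^3r\,x_i^2n$, the trapping energy is
$V=\sum_i\omega_i^2Q_i$. It obeys the virial theorem \cite{Tan2008}
\begin{equation}
V=E/2+X/4.\label{eq:virial}
\end{equation}

In this section and the next the gas is unpolarized and we use the LDA.
Let $q=(n,s)$ denote the particle and entropy densities and
$\epsilon(q)$ the energy density. Its gradient is
$\nabla_q\epsilon=(\mu,T)$, and its Hessian $\epsilon''$ is positive
definite by stability. (At $T=0$ only the component $n$ is present.) The
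local counterparts of (\ref{eq:X}) are
\begin{equation}
c=-y\left(\frac{\partial\epsilon}{\partial y}\right)_q,\qquad
c_f=-y^2\left(\frac{\partial^2\epsilon}{\partial y^2}\right)_q .
\end{equation}
One has $X=\int d^3r\,c$, and we define $X_f=\int d^3r\,c_f$. The latter
measures the change of the contact with $y$ when the profiles $n$ and $s$
are frozen. It is nonnegative, because the contact density increases with
$y$ at fixed $q$ \cite{Taylor2010,Werner2012}. The pressure satisfies
\cite{Tan2008}
\begin{equation}
P=\tfrac23\epsilon+\tfrac13c,\qquad \nabla_qP=\epsilon''q.
\label{eq:P}
\end{equation}
At equilibrium $T$ and $\mu+V_{\text{ext}}$ are uniform. Hence
$\epsilon''\nabla q=(-\nabla V_{\text{ext}},0)$ and
$\omega_i^2Q_i=\frac12\int d^3r\,P=V/3$.

Small oscillations are described by the linearized Landau equations
\begin{equation}
\begin{aligned}
&\partial_t\delta n+\nabla\cdot(n_s\mathbf v_s+n_n\mathbf v_n)=0,\\
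&\partial_t\delta s+\nabla\cdot(s\mathbf v_n)
 =T^{-1}\nabla\cdot(K\nabla\delta T),\\
&M\partial_t\mathbf v_s=-\nabla\delta\mu,\\
&Mn_n\partial_t\mathbf v_n=-n_n\nabla\delta\mu-s\nabla\delta T,
\end{aligned}\label{eq:HD}
\end{equation}
with $(\delta\mu,\delta T)=\epsilon''\delta q$. The superfluid density
$n_s=n-n_n$ may vanish in part or all of the cloud. Viscosity is
neglected, while the thermal conductivity $K(\mathbf r)\ge0$ is
arbitrary. We introduce the scalar product
$\langle\delta q,\delta q'\rangle=\int d^3r\,\delta q\cdot\epsilon''
\delta q'$ and the energy
\begin{equation}
\mathcal E=\frac12\langle\delta q,\delta q\rangle
+\frac M2\int d^3r\,(n_sv_s^2+n_nv_n^2).\label{eq:energy}
\end{equation}
We consider solutions of finite energy, with $\delta N=\delta S=0$ and
no flux at the boundary. Integration by parts gives
$\dot{\mathcal E}=-\int d^3r\,K|\nabla\delta T|^2/T\le0$.

The observables of interest are the relative changes of the rms radii,
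$\alpha_i=\delta Q_i/2Q_i$, and their sum $\theta=\sum_i\alpha_i$. Let us
first change the trap statically, $\delta\omega_i^2=-f_i\omega_i^2$, at
fixed $N$, $S$ and $a$. In the LDA the ratio $V/\bar\omega$, where
$\bar\omega^3=\omega_x\omega_y\omega_z$, depends on the trap only through
$y/\sqrt{\bar\omega}$. Equation (\ref{eq:virial}) gives
$y\,\partial_yV=-(X-X_S)/4$. Therefore $\delta V/V=-\bar f(1+D)/2$, where
$\bar f$ is the mean of the $f_i$ and
\begin{equation}
D=\frac{X-X_S}{8V}=\frac{X-X_S}{4E+2X}.\label{eq:D}
\end{equation}
From $Q_i=V/3\omega_i^2$ we get $2\alpha_i=f_i-\bar f(1+D)/2$. Positivity
of the static response requires $D<1$, and the inverse relation is
\begin{equation}
f_i=2\alpha_i+\gamma\theta,\qquad \gamma=\frac23\,\frac{1+D}{1-D}.
\label{eq:gamma}
\end{equation}
We call $e[\alpha]$ the corresponding change of the equilibrium profile
$q$. Here and below ``const'' is a pair of uniform constants. Then
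\begin{equation}
\epsilon''e[\alpha]=\Big(\frac M2\sum_if_i\omega_i^2x_i^2,\,0\Big)
+\text{const}.\label{eq:e}
\end{equation}
For any fluctuation $\delta q$ with radii $\alpha_i'$ it follows that
\begin{equation}
\langle e[\alpha],\delta q\rangle=\frac{2V}{3}\sum_i
(2\alpha_i+\gamma\theta)\alpha_i'.\label{eq:proj}
\end{equation}

We next compare $e[\alpha]$ with the change produced by the scaling
displacement $\mathbf u=(\alpha_xx_1,\alpha_yx_2,\alpha_zx_3)$. Using
(\ref{eq:P}) and the equilibrium conditions,
\begin{equation}
\begin{aligned}
-\epsilon''\,\nabla\cdot(q\mathbf u)
={}&\big(\mathbf u\cdot\nabla V_{\text{ext}}
+\tfrac23\theta V_{\text{ext}},\,0\big)\\
&-\tfrac13\theta\,\nabla_qc+\text{const}.
\end{aligned}
\end{equation}
Subtracting (\ref{eq:e}) we find
\begin{equation}
-\nabla\cdot(q\mathbf u)=e[\alpha]-\tfrac13\theta\,h,\label{eq:key}
\end{equation}
where the function $h$, which does not depend on $\alpha$, is defined by
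\begin{equation}
\epsilon''h=\nabla_qc+(3\gamma-2)(V_{\text{ext}},0)+\text{const}
\label{eq:h}
\end{equation}
and $\int d^3r\,h=0$. No constant is left over in (\ref{eq:key}), because
every term has zero integral and $\int d^3r\,(\epsilon'')^{-1}$ is
invertible. The scaling displacement and $e[\alpha]$ change the radii by
the same amounts. Thus $h$ does not change them, and by (\ref{eq:proj})
it is orthogonal to every $e[\alpha]$.

The norm of $h$ is a thermodynamic quantity. Take $\alpha_i=1$ in
(\ref{eq:key}). The squared norm of the left side is
$-2V+9\int d^3r\,q\cdot\epsilon''q$, after one integration by parts, and
that of $e$ is $(4+6\gamma)V$. Dimensional analysis gives
$3q\cdot\nabla_qc=4c-c_f$. Together with (\ref{eq:P}) and
$q\cdot\nabla_q\epsilon=\epsilon+P$, this yields
$q\cdot\epsilon''q=5P/3+(c-c_f)/9$. By orthogonality,
\begin{equation}
\langle h,h\rangle=X-X_f-(6\gamma-4)V.\label{eq:hnorm}
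\end{equation}
It is convenient to use the dimensionless form
\begin{equation}
w^2\equiv\frac{\langle h,h\rangle}{(6\gamma+4)V}
=(1-D)\frac{X_S-X_f}{8V}-D^2 .\label{eq:w}
\end{equation}
In particular $X_S\ge X_f\ge0$, and $w^2=O(y^2)$ near unitarity.

\section{Collective frequencies and line widths at finite temperature}

Equations (\ref{eq:HD}) give $\delta\dot Q_i=\int d^3r\,x_ij_i$, where
the mass current obeys
$\partial_t\mathbf j=-n\nabla\delta\mu-s\nabla\delta T$. Hence
$\delta\ddot Q_i=\langle\partial_i(x_iq),\delta q\rangle$, with no sum
over $i$. Inserting (\ref{eq:key}) and (\ref{eq:proj}), we obtain the
exact equation for the radii
\begin{equation}
\frac{\ddot\alpha_i}{\omega_i^2}+2\alpha_i+\gamma\theta
=\frac{\langle h,\delta q\rangle}{2V}.\label{eq:radii}
\end{equation}
The left side is that of a polytropic gas of index $\gamma$. It defines
three frequencies $\Omega_k$ through
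\begin{equation}
\Omega_k^2\,\alpha^{(k)}_i=\omega_i^2\big(2\alpha^{(k)}_i
+\gamma\theta_k\big),\label{eq:modes}
\end{equation}
where $\theta_k=\sum_i\alpha_i^{(k)}$ and
$\sum_i\alpha_i^{(k)}\alpha_i^{(l)}/\omega_i^2=\delta_{kl}$. Since
$\partial\Omega_k^2/\partial\gamma=\theta_k^2$, the sensitivity of each
mode to the equation of state is measured by
\begin{equation}
\eta_k=\frac{\partial\ln\Omega_k^2}{\partial\ln(\gamma+2/3)}
=\Big(\gamma+\frac23\Big)\frac{\theta_k^2}{\Omega_k^2}.\label{eq:eta}
\end{equation}
The determinant of (\ref{eq:modes}) is
$\prod_k\Omega_k^2=4(3\gamma+2)\bar\omega^6$, so that $\sum_k\eta_k=1$.

It remains to control the right side of (\ref{eq:radii}), which contains
the coupling to all the other modes. Suppose that the gas is prepared at
rest in a slightly modified trap, with $\delta q=A\,e[\alpha^{(k)}]$, and
that the trap is restored at $t=0$. The normalized signal
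$\Phi_k=A^{-1}\sum_i\alpha_i^{(k)}\alpha_i(t)/\omega_i^2$ obeys
\begin{equation}
\ddot\Phi_k+\Omega_k^2\Phi_k=\frac{\theta_k}{2VA}\langle h,\delta q
\rangle,\label{eq:Phi}
\end{equation}
with $\Phi_k(0)=1$ and $\dot\Phi_k(0)=0$. We compare the true motion with
\begin{equation}
\begin{aligned}
\delta q&=A\cos(\Omega_kt)\,e[\alpha^{(k)}],\\
\mathbf v_s=\mathbf v_n&=-A\Omega_k\sin(\Omega_kt)\,\mathbf u^{(k)},
\end{aligned}\label{eq:trial}
\end{equation}
where $\mathbf u^{(k)}$ is the displacement built from $\alpha^{(k)}$. In
this motion $\delta T$ is uniform and there is no heat current. Both
equations for the velocities hold exactly, by (\ref{eq:e}) and
(\ref{eq:modes}). By (\ref{eq:key}), the two continuity equations fail
only by a multiple of $h$. The difference between the true motion and
(\ref{eq:trial}) therefore vanishes at $t=0$ and solves (\ref{eq:HD})
with the source $\frac13A\Omega_k\theta_k\sin(\Omega_kt)\,h$.

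Let $\delta q_h(t)$ be the solution that starts at rest from $h$, and put
$G(t)=\langle h,\delta q_h(t)\rangle/\langle h,h\rangle$. (If $h=0$, the
motion (\ref{eq:trial}) is exact.) The function $G$ is continuous with
$G(0)=1$, and $|G|\le1$ because $\mathcal E$ cannot increase. Since $h$
is orthogonal to $e[\alpha^{(k)}]$, superposition gives
\begin{equation}
\frac{\langle h,\delta q(t)\rangle}{\langle h,h\rangle}
=\frac{A\Omega_k\theta_k}{3}\int_0^tdt'\,G(t-t')\sin\Omega_kt' .
\end{equation}
Solving (\ref{eq:Phi}) and using (\ref{eq:w}) and (\ref{eq:eta}), we find
\begin{equation}
\begin{aligned}
\Phi_k(t)={}&\cos\Omega_kt+\eta_kw^2\Omega_k^2
\int_0^tdt_1\int_0^{t_1}dt_2\\
&\times\sin[\Omega_k(t-t_1)]\,G(t_1-t_2)\sin\Omega_kt_2 .
\end{aligned}\label{eq:exact}
\end{equation}
The product of the two sines is bounded by half the sum of their squares.
The double integral is then at most
$\int_0^tdt'(t-t')\sin^2\Omega_kt'\le t^2/4$ in modulus, and
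\begin{equation}
\big|\Phi_k(t)-\cos\Omega_kt\big|\le\tfrac14\,\eta_kw^2\,(\Omega_kt)^2 .
\label{eq:bound}
\end{equation}

When $K=0$ the evolution conserves $\mathcal E$. By (\ref{eq:proj}),
$\Phi_k$ is the normalized overlap of the state with its initial value.
It is therefore the average of $\cos\omega t$ over a positive line shape
of unit weight. For small $t$ the last term of (\ref{eq:exact}) is
$\eta_kw^2(\Omega_kt)^4/24+o(t^4)$. This fixes the first two moments of
$\omega^2$ over the line:
\begin{equation}
\overline{\omega^2}=\Omega_k^2,\qquad
\overline{(\omega^2-\Omega_k^2)^2}=\eta_kw^2\,\Omega_k^4 .
\label{eq:moments}
\end{equation}

Equations (\ref{eq:bound}) and (\ref{eq:moments}), with $\gamma$ and $w$
given by (\ref{eq:D}), (\ref{eq:gamma}) and (\ref{eq:w}), are our main
hydrodynamic result. They hold for every temperature, scattering length
and set of trap frequencies. They require no knowledge of $n_s$ or of the
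rest of the spectrum. The center of the line is the frequency suggested
by the compressibility sum rule. The scaling ansatz of \cite{Taylor2012}
corresponds instead to the index
$\gamma_{\text{sc}}=2/3+(X-X_f)/6V$. By (\ref{eq:hnorm}),
$w^2=(\gamma_{\text{sc}}-\gamma)/(\gamma+2/3)$, so the discrepancy
between the two estimates measures the width exactly.

Other definitions of the frequency differ from $\Omega_k$ only at order
$w^2$. Averaging $v(3-v)/2\le\sqrt v\le(1+v)/2$, with
$v=\omega^2/\Omega_k^2$, shows that the mean frequency lies between
$\Omega_k(1-\eta_kw^2/2)$ and $\Omega_k$. Suppose next that the window
$|v-1|<\delta$ contains a single point $v_1$ of the line. Then
$(v-v_1)(v-1\mp\delta)\ge0$ on the line, and averaging gives the
Kato-Temple estimate $|v_1-1|\le\eta_kw^2/\delta$ \cite{Kato1949}.

Near unitarity $\gamma=2/3+X/3E+O(y^2)$, and (\ref{eq:eta}) gives, to
first order in $1/a$,
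\begin{equation}
\frac{\delta\Omega_k}{\Omega_k}
=\eta_k\,\frac{\hbar^2\,\mathcal I(T)}{32\pi Ma\,E(T)}
=\frac{\eta_k}{16\pi}\,\frac{\mathcal I/Nk_F^0}{E/NE_F^0}\,
\frac{1}{k_F^0a}.\label{eq:slope}
\end{equation}
Here $E_F^0=(\hbar k_F^0)^2/2M=(3N)^{1/3}\hbar\bar\omega$, and
$\mathcal I$, $E$ and $\eta_k$ are evaluated at unitarity. The right side
of (\ref{eq:bound}) is $O(y^2)$. At each fixed time, therefore, the
entire first-order change of the signal is the frequency shift
(\ref{eq:slope}), even if the mode is degenerate with second sound. The
geometrical factor does not depend on temperature. For the modes with
$\theta_k\neq0$, Eq.~(\ref{eq:modes}) with $\gamma=2/3$ gives
\begin{equation}
\eta_k=2\left[1+\frac43\sum_i
\frac{\omega_i^4}{(\Omega_k^2-2\omega_i^2)^2}\right]^{-1}.
\end{equation}
In an axially symmetric trap with $\lambda=\omega_z/\omega_\perp$ this
becomes $\eta_\pm=\frac12\pm\frac32(16\lambda^4-32\lambda^2+25)^{-1/2}$.
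At $T=0$ one has $E=\frac34\sqrt\xi\,NE_F^0$, with $\xi$ the Bertsch
parameter, and (\ref{eq:slope}) reduces to the formula of \cite{Li2011}.

Inserting a finite-temperature contact into the $T=0$ formula thus
overestimates the slope by the factor $E(T)/E(0)$. In the classical
regime $E=3NT$, and the contact density is $4\pi n^2\lambda_T^2$, with
$\lambda_T$ the thermal wavelength \cite{Yu2009}. Its integral over the
Gaussian cloud is $\mathcal I/Nk_F^0=(\sqrt{2\pi}/6)(E_F^0/T)^{5/2}$, so
that
\begin{equation}
\frac{\delta\Omega_k}{\Omega_k}=\frac{\eta_k}{144\sqrt{2\pi}}
\left(\frac{E_F^0}{T}\right)^{7/2}\frac1{k_F^0a}.
\end{equation}
Beyond first order, $a<0$ implies $X<0\le X_S$ and hence $\gamma<2/3$.
On the whole BCS side, at every temperature, the centers of the
compressional lines lie below their unitary values.

The strength of the bound can be illustrated at $T=0$. With the
parametrization $\mu=\varepsilon_F(\xi-4\zeta/5k_Fa)$ of
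\cite{Bulgac2005,Li2011}, one has $\partial_nc=\frac45\kappa\mu(0)\sqrt
m$ to first order. Here $m=\mu(\mathbf r)/\mu(0)$, and
$\kappa=\zeta/\xi k_Fa$ is evaluated at the center of the trap. By
(\ref{eq:h}) and orthogonality, $\epsilon''h$ is the residual of a
least-squares fit of $\partial_nc$ by a linear function of $m$. The
weight of the fit is
$(\partial n/\partial\mu)\,d^3r\propto\sqrt{m(1-m)}\,dm$, and its total
is $3N/\mu(0)$. Under this weight $m$ has mean $1/2$ and variance $1/16$.
The mean of $\sqrt m$ is $32/15\pi$, and its covariance with $m$ is
$1/14$ of that value. Using $8V=4E=3N\mu(0)$ we obtain
\begin{equation}
w^2=\frac{16}{25}\left[\frac12-\frac{53}{49}
\Big(\frac{32}{15\pi}\Big)^2\right]\kappa^2
\simeq7.9\times10^{-4}\kappa^2,
\end{equation}
to be compared with $\delta\Omega_k/\Omega_k=128\eta_k\kappa/525\pi$. By
the time the shift has produced a phase $\varphi=\delta\Omega_kt$, the
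error (\ref{eq:bound}) is at most $0.033\,\varphi^2/\eta_k$ to leading
order. For the radial mode of an elongated trap ($\eta_+=4/5$) this is
about $4\%$ at one radian.

\section{Contact and antiresonance beyond hydrodynamics}

We now turn to the full many-body problem. The number of atoms and the
spin polarization are arbitrary, and the gas is in its ground state or in
canonical equilibrium. Equations (\ref{eq:X}) and (\ref{eq:virial})
remain valid. We denote by $\hat Q_i$, $\hat Q=\sum_i\hat Q_i$, $\hat V$
and $\hat X$ the operators whose averages are $Q_i$, $Q$, $V$ and $X$. A
perturbation $-\hat B\,\beta(t)$, with $\beta\propto e^{-i\omega t}$ and
$\mathrm{Im}\,\omega>0$, produces
$\delta\langle\hat A\rangle=\chi_{AB}(\omega)\beta$. The eigenfunctions
can be chosen real, so $\chi_{AB}=\chi_{BA}$ for these operators.

Interactions enter through the condition $\psi\propto1/r-y+O(r)$ when two
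atoms of opposite spin are at a small distance $r$. Let $\mathbf R$
collect all the coordinates, and write \cite{Castin2004,Papoular2015}
\begin{equation}
\psi(\mathbf R,t)=b^{-3N/2}\,e^{iM\dot bR^2/2\hbar b}\,
\tilde\psi(\mathbf R/b,\tau),
\end{equation}
with $d\tau=dt/b^2$. Substitution shows that $\tilde\psi$ solves the same
problem with the parameters
\begin{equation}
\tilde\omega_i^2=b^4\omega_i^2(t)+b^3\ddot b,\qquad\tilde y=by .
\end{equation}
The phase factor is $1+O(r^2)$ in the pair distance and does not affect
the boundary condition. The observables transform as $Q_i=b^2\tilde Q_i$
and $\mathcal I=\tilde{\mathcal I}/b$, the contact being the squared norm
of the coefficient of $1/r$ up to a constant \cite{Werner2012}.

We choose $b=1+\beta$ and
$\omega_i^2(t)=\omega_i^2-(4\omega_i^2-\omega^2)\beta$. In the laboratory
this is the perturbation $-\hat F\beta$, with
\begin{equation}
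\hat F=4\hat V-\omega^2\hat Q=\sum_i(4\omega_i^2-\omega^2)\hat Q_i .
\end{equation}
In the rescaled problem the trap is static to first order in $\beta$,
while $\delta\tilde y=y\beta$. By (\ref{eq:X}) this is the perturbation
$-\hat X\beta$. The difference between $\tau$ and $t$ matters only at
second order. Equating the two descriptions of $Q_i$ and of $\mathcal I$
gives
\begin{equation}
\chi_{Q_iF}=2Q_i+\chi_{Q_iX},\qquad\chi_{XF}=-X+\chi_{XX}.
\label{eq:pair}
\end{equation}
We multiply the first relation by $4\omega_i^2-\omega^2$, sum over $i$,
and use $\chi_{FX}=\chi_{XF}$ and the second relation. The result is
\begin{equation}
\chi_{FF}(\omega)=8V-2\omega^2Q-\frac{\hbar^2\mathcal I}{4\pi Ma}
+\chi_{XX}(\omega).\label{eq:ward}
\end{equation}

This identity is exact in every harmonic trap and in every collisional
regime. Its last term, the contact correlator familiar from the bulk
viscosity \cite{Enss2019}, is of second order in $1/a$. Indeed,
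$\chi_{XX}=\int d\nu(\omega')\,\omega'^2/(\omega'^2-\omega^2)$ with a
positive measure $\nu$. The total weight of $\nu$ is the isolated
susceptibility, which cannot exceed the adiabatic one, $X_S$
\cite{Wilcox1968}. Therefore
\begin{equation}
|\chi_{XX}(\omega)|\le X_S\,\frac{|\omega^2|}{|\mathrm{Im}\,\omega^2|}.
\end{equation}
To first order in $1/a$, the response to $\hat F$ is thus determined by
the equilibrium radii and the contact alone. In a spherical trap
$\hat F=(4\bar\omega^2-\omega^2)\hat Q$, and (\ref{eq:ward}) gives
$\chi_{QQ}$ a double pole proportional to $X$. This is the shift
$\delta\omega/\omega=X/8E$, in agreement with \cite{Moroz2012} once the
unshifted breathing of the center of mass is included in the average.

In a deformed trap the identity determines a zero of the response. Define
\begin{equation}
\omega_*^2=\frac{4V}{Q},\qquad\hat F_*=4\hat V-\omega_*^2\hat Q .
\end{equation}
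The frequency $\omega_*$ follows from the equilibrium radii, and
$\hat F_*$ is a fixed operator of quadrupole type with zero average. In
the LDA $\omega_*^2=12/\sum_i\omega_i^{-2}$, and for axial symmetry
$\hat F_*$ is the sum over the atoms of a multiple of
$r_\perp^2-2\lambda^2z^2$. With $\Delta=\omega^2-\omega_*^2$ we have
$\hat F_*=\hat F+\Delta\hat Q$. Equations (\ref{eq:pair}) and
(\ref{eq:ward}) then give, again exactly,
\begin{equation}
\chi_{F_*F_*}=2Q\Delta-X+\chi_{XX}+2\Delta\chi_{QX}+\Delta^2\chi_{QQ}.
\label{eq:fano}
\end{equation}

Suppose that $\omega_*$ is not itself an undamped resonance. More
precisely, we assume that $\chi_{QQ}$, $\chi_{QX}/y$ and $\chi_{XX}/y^2$
are continuous on a real interval around $\omega_*$, and bounded there as
$y\to0$. For $\Delta=O(y)$ the last three terms of (\ref{eq:fano}) are
then $O(y^2)$. The absorption is of this order, and the reactive response
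changes sign at $\Delta=X/2Q+O(y^2)$. Using (\ref{eq:virial}), this
antiresonance lies at
\begin{equation}
\omega_{\text{ar}}=\omega_*\left(1+\frac{\hbar^2\,\mathcal I}
{32\pi Ma\,E}\right)+O(a^{-2}).\label{eq:anti}
\end{equation}

At unitarity the zero is exact. The drive then produces the purely
isotropic motion of \cite{Papoular2015}, which involves no shear.
Equation (\ref{eq:anti}) shows that the displacement of the zero is also
universal. It has the form (\ref{eq:slope}) with the geometrical factor
replaced by one. Unlike (\ref{eq:slope}), it holds for finite $N$ and
whatever the viscosity, which can enter only the remainder. In the
hydrodynamic regime of an axially symmetric trap the zero lies between
the two compressional lines. For $\lambda\ll1$ it is at
$\omega_*=\sqrt{12}\,\omega_z$, well separated from the axial mode at
$\sqrt{12/5}\,\omega_z$ and from the radial mode.

\section{Conclusion}

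We have shown that the ratio $\mathcal I/E$ controls the shift of the
monopole-quadrupole frequencies near unitarity at all temperatures and in
all harmonic traps, which answers the question raised in \cite{Li2011}.
This is the first-order limit of formulas for the center and the width of
the lines that hold throughout the crossover. These formulas rest on
linear, inviscid two-fluid hydrodynamics, and we have not calculated the
viscous corrections to the resonance frequencies. The identity
(\ref{eq:ward}) is free of hydrodynamic assumptions. The antiresonance
(\ref{eq:anti}) may therefore provide a frequency measurement of the
contact in elongated traps at temperatures where the collective modes are
strongly damped.

\end{document}
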